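\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mly}{\mathfrak{m}_{\rm LY}}
\newcommand{\mby}{\mathfrak{m}_{\rm BY}}
\newcommand{\madm}{\mathfrak{m}_{\rm ADM}}

\begin{document}

\title[Estimates of Wang-Yau quasilocal energy]
{A short proof of the Miao-Tam-Xie estimates of Wang-Yau quasilocal energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a spacelike $2$-surface $\Sigma$ with a reference embedding $X$ into
$\R^3\subset\R^{3,1}$, Miao, Tam and Xie bounded the Wang-Yau energy
$E(\Sigma,X,T_0)$ from both sides in terms of a linear function of the observer
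$T_0$. We prove their theorem by one application of the mean value theorem, in
which the observer is fixed and the length of the mean curvature vector is the
variable. A single pointwise inequality gives the lower bound, a sharper upper
bound, the case of equality, and the gradient of the energy at the rest observer.
We then recover their results on $\inf_{T_0}E(\Sigma,X,T_0)$: it is the Brown-York
mass in the time-symmetric case, and on large coordinate spheres it tends to the
ADM mass when the ADM energy-momentum is future timelike.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed spacelike $2$-surface in a spacetime $N$, let
$X:\Sigma\to\R^{3,1}$ be an isometric embedding, and let $T_0\in\R^{3,1}$ be a
future timelike unit vector. Assume that the mean curvature vectors $H$ of
$\Sigma$ in $N$ and $H_0$ of $X(\Sigma)$ in $\R^{3,1}$ are spacelike. Let $J$ be
the future timelike normal with $\la J,H\ra=0$ and $\la J,J\ra=-|H|^2$, and put
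\[
\alpha(Y)=\Big\la\nabla^N_Y\frac{J}{|H|},\frac{H}{|H|}\Big\ra,\qquad Y\in T\Sigma .
\]
Define $J_0$ and $\alpha_0$ in the same way for $X(\Sigma)$, and set
$\tau=-\la X,T_0\ra$. The \emph{quasilocal energy} of Wang and Yau
\cite{wy1,wy2}, in the form given in \cite[\S1]{wy3}, is
\begin{equation}\label{qle}
E(\Sigma,X,T_0)=\frac1{8\pi}\int_\Sigma
\big\{F(|H_0|)-F(|H|)-\alpha_0(\nabla\tau)+\alpha(\nabla\tau)\big\}\,dv_\Sigma .
\end{equation}
Here $\nabla$ and $\Delta$ are the gradient and Laplacian of $\Sigma$, and at each
point of $\Sigma$ we have abbreviated, for $u>0$,
\begin{equation}\label{F}
F(u)=\sqrt{u^2(1+|\nabla\tau|^2)+(\Delta\tau)^2}
-\Delta\tau\,\sinh^{-1}\frac{\Delta\tau}{u\sqrt{1+|\nabla\tau|^2}} .
\end{equation}

The Wang-Yau mass is obtained by minimizing \eqref{qle} over admissible pairs
$(X,T_0)$, so it is useful to know how $E$ depends on $T_0$. Suppose that $\Sigma$
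has positive Gaussian curvature and that $X$ takes values in
$\R^3=\{(0,x)\}\subset\R^{3,1}$. Write $T_0=(\sqrt{1+|a|^2},a)$ with $a\in\R^3$.
Miao, Tam and Xie \cite{mtx} introduced a vector $\W\in\R^{3,1}$, whose time
component is the Liu-Yau mass \cite{ly}, and an explicit constant $C$, and they
proved
\begin{equation}\label{mtx}
-\la T_0,\W\ra\le E(\Sigma,X,T_0)\le-\la T_0,\W\ra+C\sqrt{1+|a|^2}.
\end{equation}
Their proof differentiates the integrand in $|a|$, differentiates the result in
$|H|/|H_0|$, estimates this mixed derivative, and integrates back in both
variables. We know of no other proof of \eqref{mtx} in the literature.

In this note the observer is never varied. We use only the formula
\[
F'(u)=\sqrt{1+|\nabla\tau|^2+(\Delta\tau)^2/u^2}.
\]
It shows that $F$ is concave, and that its slope at $u=|H_0|$ is
$\sqrt{1+|a|^2}$. The lower bound in \eqref{mtx} then says that $F$ lies below its
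tangent line, and the upper bound measures the gap. We obtain the following.

\smallskip
{\it There is an explicit constant $C_0\le C$ such that, for every $T_0$,
\begin{equation}\label{main}
0\le E(\Sigma,X,T_0)+\la T_0,\W\ra\le C_0\,\frac{|a|^2}{\sqrt{1+|a|^2}} .
\end{equation}}

Since the right side vanishes to second order at $a=0$, the gradient of $E$ there
can be read off from \eqref{main}. In Section \ref{sec-est} we prove
\eqref{main} and all three parts of the main theorem \cite[Theorem 2.1]{mtx}
directly from \eqref{qle}, and we deduce the comparison with the Brown-York mass.
In Section \ref{sec-limit} we deduce the large sphere limit
\cite[Theorem 3.1]{mtx}. No result of \cite{mtx} is assumed.

The argument has several antecedents. In \cite[Theorem 2.1]{wy3}, Wang and Yau
expand the integrand of \eqref{qle} to first order as $|H|/|H_0|\to1$ with $T_0$
fixed, which amounts to computing $F'(|H_0|)$. The concavity of $F$ is implicit in
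their variational description of the canonical gauge \cite[\S2]{wy2}, according to
which
\[
F(u)=\min_{\phi\in\R}\big(u\sqrt{1+|\nabla\tau|^2}\cosh\phi+\phi\,\Delta\tau\big).
\]
A second variation form of the lower bound appears in
\cite[Proposition 3.2]{mtx2}. Chen, Wang and Yau \cite[Theorem 1]{cwy} also compare
quasilocal energies by one-variable calculus on the integrand. Their variable is
$\Delta\tau/\sqrt{1+|\nabla\tau|^2}$, and they assume $|H_0|>|H|$ at a critical
point of the energy. From \cite{mtx} we keep the vector $\W$, the identities
\eqref{tau}, the use of the Gauss map in the equality case, and the way the infimum
over $T_0$ is extracted from \eqref{mtx}. Our contribution is the short proof of
the pointwise inequality \eqref{pointwise}, which replaces the main computation of
\cite{mtx}.

\section{Two-sided estimates of the quasilocal energy}\label{sec-est}

Throughout this section $\Sigma$ has positive Gaussian curvature and spacelike mean
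curvature vector, and $X$ is an isometric embedding of $\Sigma$ into
$\R^3\subset\R^{3,1}$. Write
\[
k=|H|>0,\qquad k_0=|H_0|>0 .
\]
Let $V$ be the vector field on $\Sigma$ dual to $\alpha$. We regard tangent vectors
of $\Sigma$ as vectors in $\R^3$ by means of $dX$, and set
\[
\mly(\Sigma)=\frac1{8\pi}\int_\Sigma(k_0-k)\,dv_\Sigma,\qquad
\V=\frac1{8\pi}\int_\Sigma V\,dv_\Sigma,\qquad
\W=(\mly(\Sigma),\V).
\]
Our constant, and the constant of \cite{mtx}, are
\begin{align*}
C_0&=\frac1{8\pi}\int_\Sigma(k_0-k)\Big(\frac{k_0^2}{k^2}-1\Big)\,dv_\Sigma,\\
C&=\sup_\Sigma\Big|\frac{k_0^2}{k^2}+\frac{k_0}{k}-2\Big|\cdot
\frac1{8\pi}\int_\Sigma|k_0-k|\,dv_\Sigma .
\end{align*}
We have $0\le C_0\le C$, because $|x^2-1|\le|x-1|(x+2)=|x^2+x-2|$ for $x>0$.

\begin{thm}\label{thm-est}
Write $E(a)=E(\Sigma,X,T_0)$ for $T_0=(\sqrt{1+|a|^2},a)$.
\begin{enumerate}
\item[(i)] The estimates \eqref{main}, and hence \eqref{mtx}, hold for all
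$a\in\R^3$. The equality $E(a)=-\la T_0,\W\ra$ holds if and only if $a=0$ or
$|H|\equiv|H_0|$. In the latter case $E(a)=-\la a,\V\ra$ for all $a$.

\item[(ii)] Suppose that $\W$ is future timelike. Put $\mu=\sqrt{-\la\W,\W\ra}$ and
$T_0^*=\W/\mu$. Then
\[
\mu\le\inf_{T_0}E(\Sigma,X,T_0)\le E(\Sigma,X,T_0^*)
\le\mu+C_0\,\frac{\mly(\Sigma)}{\mu}.
\]

\item[(iii)] The gradient of $E(a)$ at $a=0$ is $-\V$. If $\mly(\Sigma)\ge0$, then
$\inf_aE(a)=\mly(\Sigma)$ if and only if $\V=0$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $\nu$ be the outward unit normal of $X(\Sigma)$ in $\R^3$, and put
$b=\la a,\nu\ra$ and $\gamma=\sqrt{1+|a|^2}$. Since $\tau=-\la a,X\ra$ and
$\Delta X=-k_0\nu$, we have $\nabla\tau=b\nu-a$ and
\begin{equation}\label{tau}
1+|\nabla\tau|^2=\gamma^2-b^2,\qquad \Delta\tau=bk_0 .
\end{equation}
Also $\alpha(\nabla\tau)=-\la a,V\ra$, and $\alpha_0=0$ because
$J_0/|H_0|=(1,0,0,0)$ is constant. Thus \eqref{qle} reads
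\begin{equation}\label{R}
E(a)+\la T_0,\W\ra=\frac1{8\pi}\int_\Sigma R\,dv_\Sigma,\qquad
R=F(k_0)-F(k)-\gamma(k_0-k).
\end{equation}

Fix a point of $\Sigma$, and let $S$ denote the first term on the right side of
\eqref{F}. Differentiating \eqref{F} in $u$ and using \eqref{tau} gives
\[
F'(u)=\frac{u(1+|\nabla\tau|^2)}{S}+\frac{(\Delta\tau)^2}{uS}=\frac Su
=\sqrt{\gamma^2+b^2\Big(\frac{k_0^2}{u^2}-1\Big)} .
\]
If $k=k_0$, then $R=0$. Otherwise the mean value theorem provides $\xi$ strictly
between $k$ and $k_0$ such that
\[
R=(k_0-k)\big(F'(\xi)-\gamma\big)
=\frac{b^2}{F'(\xi)+\gamma}\,(k_0-k)\Big(\frac{k_0^2}{\xi^2}-1\Big).
\]
The number $k_0^2/\xi^2-1$ lies strictly between $0$ and $k_0^2/k^2-1$, so it has
the sign of $k_0-k$. Since $F'(\xi)>0$, we conclude that at every point
\begin{equation}\label{pointwise}
0\le R\le\frac{b^2}{\gamma}\,(k_0-k)\Big(\frac{k_0^2}{k^2}-1\Big),
\end{equation}
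and that $R=0$ exactly where $b(k_0-k)=0$. As $b^2\le|a|^2$, integration of
\eqref{pointwise} proves \eqref{main}.

Because $R$ is continuous, $E(a)=-\la T_0,\W\ra$ holds if and only if
$b(k_0-k)\equiv0$. The Gauss map $\nu$ is a local diffeomorphism, since the
curvature is positive. So if $a\neq0$, it sends no nonempty open set into the great
circle orthogonal to $a$, and $\{b\ne0\}$ is dense. Hence equality holds if and
only if $a=0$ or $k\equiv k_0$. In the latter case $\mly(\Sigma)=0$, and so
$E(a)=-\la a,\V\ra$.

(ii) The reverse Cauchy-Schwarz inequality gives $-\la T_0,\W\ra\ge\mu$, with
equality at $T_0^*$. The time component of $T_0^*$ is $\mly(\Sigma)/\mu$. Now apply
\eqref{main}, noting that $|a|^2/\gamma\le\gamma$.

(iii) By \eqref{main}, $E(a)=\mly(\Sigma)-\la a,\V\ra+O(|a|^2)$. This identifies
$E(0)$ and the gradient at $0$, and shows that $\inf E=\mly(\Sigma)$ forces $\V=0$.
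Conversely, if $\V=0$ and $\mly(\Sigma)\ge0$, then \eqref{main} gives
$E(a)\ge\gamma\,\mly(\Sigma)\ge E(0)$.
\end{proof}

\begin{rem}
The inequality \eqref{pointwise} depends only on \eqref{tau} and $\gamma>0$. These
hold for every isometric embedding into $\R^{3,1}$ with spacelike $H_0$, if we take
$b=-\la T_0,H_0\ra/k_0$ and $\gamma=-\la T_0,J_0\ra/k_0$. Indeed $\Delta X=H_0$,
and $-1=\la T_0,T_0\ra=|\nabla\tau|^2+b^2-\gamma^2$. Therefore the linearized energy
of \cite[Theorem 2.1]{wy3}, namely
\[
\frac1{8\pi}\int_\Sigma
\big\{\gamma(k_0-k)-\alpha_0(\nabla\tau)+\alpha(\nabla\tau)\big\}\,dv_\Sigma,
\]
is always a lower bound for $E(\Sigma,X,T_0)$, and \eqref{pointwise} bounds the
difference.
\end{rem}

We next recover \cite[Corollary 2.1]{mtx}. Suppose that $\Sigma$ bounds a compact
Riemannian $3$-manifold $\Omega$ and has outward mean curvature $h$. Its Brown-York
mass \cite{by} is $\mby(\Sigma)=\frac1{8\pi}\int_\Sigma(k_0-h)\,dv_\Sigma$. Shi and
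Tam \cite{st} proved that $\mby(\Sigma)\ge0$ if $\Omega$ has nonnegative scalar
curvature, $\Sigma$ has positive Gaussian curvature, and $h>0$.

\begin{coro}
Let $N$ satisfy the dominant energy condition, and let $\Sigma$ be the boundary of a
compact time-symmetric hypersurface $\Omega\subset N$, with $h>0$. Then
\[
\inf_{T_0}E(\Sigma,X,T_0)=\mby(\Sigma).
\]
The infimum is attained at $T_0=(1,0,0,0)$, and only there if $\mby(\Sigma)>0$.
\end{coro}

\begin{proof}
By time symmetry $k=h$, and $J/|H|$ is the future unit normal of $\Omega$, which is
parallel along $\Omega$. So $\alpha=0$ and $\W=(\mby(\Sigma),0)$. Theorem
\ref{thm-est}(i) gives $E(a)\ge\sqrt{1+|a|^2}\,\mby(\Sigma)$, with equality at
$a=0$. The energy condition makes the scalar curvature of $\Omega$ nonnegative, so
$\mby(\Sigma)\ge0$ by \cite{st}, and both assertions follow.
\end{proof}

\section{The limit on large coordinate spheres}\label{sec-limit}

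Let $(M,g,p)$ be an asymptotically flat spacelike hypersurface in $N$, with metric
$g$ and second fundamental form $p$. Thus each end has coordinates
$y=(y^1,y^2,y^3)$ in which, with $r=|y|$,
\[
r|g_{ij}-\delta_{ij}|+r^2|\partial g_{ij}|+r^3|\partial\partial g_{ij}|
+r^2|p_{ij}|+r^3|\partial p_{ij}|=O(1).
\]
Fix an end, and let $S_r=\{|y|=r\}$, with outward unit normal $n$. The ADM energy
and momentum \cite{adm} of the end are
\begin{align*}
\E&=\lim_{r\to\infty}\frac1{16\pi}\int_{S_r}
(\partial_jg_{ij}-\partial_ig_{jj})\,n^i\,dv_r,\\
P_l&=\lim_{r\to\infty}\frac1{8\pi}\int_{S_r}(p_{il}-\delta_{il}p_{jj})\,n^i\,dv_r .
\end{align*}

We use two published facts, on which \cite{mtx} also relies. First, for large $r$
the sphere $S_r$ has positive Gaussian curvature and spacelike mean curvature
vector, and it has an isometric embedding $X_r$ into $\R^3$ with $|X_r-y|=O(1)$ and
\begin{equation}\label{asymp}
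|H|=\frac2r+O(r^{-2}),\qquad |H_0|=\frac2r+O(r^{-2}),\qquad
\operatorname{Area}(S_r)=O(r^2).
\end{equation}
See \cite[Lemmas 2.1 and 2.3]{fst} and the proof of
\cite[Theorem 3.1]{wy3}.\footnote{The definition of asymptotic flatness in
\cite{fst} also requires $r^4|\partial\partial\partial g_{ij}|=O(1)$. We quote the
estimates in the form in which \cite{wy3} and \cite{mtx} use them. The proof of
Theorem \ref{thm-limit} needs nothing about the end beyond \eqref{asymp} and
\eqref{wylimit}.}
Second, Wang and Yau \cite[Theorem 3.1]{wy3} proved that, for these embeddings and
each \emph{fixed} $T_0=(\sqrt{1+|a|^2},a)$,
\begin{equation}\label{wylimit}
\lim_{r\to\infty}E(S_r,X_r,T_0)=\sqrt{1+|a|^2}\,\E+\la a,P\ra .
\end{equation}
To exchange this limit with the infimum over $T_0$ one needs uniformity in $T_0$,
which Theorem \ref{thm-est} supplies. Let $\W_r=(\mly(S_r),\V_r)$ be the vector
$\W$ of $(S_r,X_r)$.

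\begin{thm}\label{thm-limit}
With this notation the following hold.
\begin{enumerate}
\item[(i)] $\W_r\to(\E,-P)$ as $r\to\infty$.

\item[(ii)] There is a constant $A$ such that, for all large $r$ and all $T_0$,
\[
0\le E(S_r,X_r,T_0)+\la T_0,\W_r\ra\le\frac Ar\sqrt{1+|a|^2}.
\]

\item[(iii)] Suppose that $\E>|P|$, and let $\madm=\sqrt{\E^2-|P|^2}$. Then $\W_r$
is future timelike for large $r$, and with $T_{0r}^*=\W_r/\sqrt{-\la\W_r,\W_r\ra}$,
\[
\lim_{r\to\infty}\inf_{T_0}E(S_r,X_r,T_0)
=\lim_{r\to\infty}E(S_r,X_r,T_{0r}^*)=\madm .
\]
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{asymp}, $k_0-k=O(r^{-2})$ and $k_0^2/k^2-1=O(r^{-1})$ on $S_r$. So the
constant $C_0$ of $S_r$ is $O(r^{-1})$, and (ii) follows from \eqref{main}.

Combining (ii) with \eqref{wylimit}, we find for each $a$ that
\[
\sqrt{1+|a|^2}\,\mly(S_r)-\la a,\V_r\ra\longrightarrow
\sqrt{1+|a|^2}\,\E+\la a,P\ra .
\]
Taking $a=0$ gives $\mly(S_r)\to\E$. Letting $a$ run through a basis of $\R^3$ then
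gives $\V_r\to-P$, which proves (i).

If $\E>|P|$, then by (i) the vector $\W_r$ is eventually future timelike, and
$\sqrt{-\la\W_r,\W_r\ra}\to\madm>0$. Since $\mly(S_r)$ is bounded and $C_0\to0$,
both outer terms in Theorem \ref{thm-est}(ii) tend to $\madm$. This proves (iii).
\end{proof}

\begin{coro}
If $N$ satisfies the dominant energy condition and is not flat along $M$, then
$\inf_{T_0}E(S_r,X_r,T_0)\to\madm$ as $r\to\infty$.
\end{coro}

\begin{proof}
Under these hypotheses the positive mass theorem with its rigidity statement
\cite{sy,wi} gives $\E>|P|$; see also \cite{bc} for the exclusion of a null
energy-momentum. Hence Theorem \ref{thm-limit}(iii) applies.
\end{proof}

Miao, Tam and Xie ask whether $\inf_{T_0}E(S_r,X_r,T_0)$ tends to zero when
$\madm=0$. That question lies outside their theorems, and we do not settle it here.

\end{document}
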